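\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\UN}{(\ZZ/N\ZZ)^\times}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}
\title[Superelliptic Jacobians of large exponent]{Endomorphisms, monodromy and isogenies of superelliptic Jacobians of large exponent}
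\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\noindent Fix integers $N>n\geq 4$ and a field $K$ whose characteristic $p$ is either zero or a prime larger than $n$ that does not divide $N$. Homomorphisms of abelian varieties are always taken over an algebraic closure $\bar K$. The letters $f$ and $g$ denote separable polynomials of degree $n$.

Let $C_{f,N}$ be the smooth projective curve with affine equation $y^N=f(x)$, and let $\delta$ be its automorphism $(x,y)\mapsto(x,\zeta_Ny)$. The \emph{new part} $J^{(f,N)}$ of its Jacobian is the image of $\Psi(\delta)$, where $\Psi(t)=(t^N-1)/\Phi_N(t)$; see \cite{WXY}. It has dimension $(n-1)\varphi(N)/2$, and $\delta$ gives an embedding
\[\ZZ[\zeta_N]\subseteq\End(J^{(f,N)}).\]
Zarhin \cite{Z05} and Xue \cite{Xue} proved that this is an equality when $p=0$, $N$ is a prime power, $n\geq5$ and $\Gal(f)$ is $\mathbf S_n$ or $\mathbf A_n$. We give a necessary and sufficient condition for equality when $N$ and the characteristic are large. It involves no Galois group, and $N$ may be composite.

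Call $f(x)$ and $cf(ax+b)$ \emph{equivalent}, where $a,c\in\bar K^\times$ and $b\in\bar K$. Call $f$ \emph{isotrivial} if it is equivalent to a polynomial whose coefficients are algebraic over the prime field. Call $f$ \emph{exceptional} if one of
\[\frac{f(x)-f(y)}{x-y},\qquad f(x)-cf(y)\quad(c\in\bar K,\ c\neq0,1)\]
is reducible in $\bar K[x,y]$. Examples are decomposable polynomials and odd polynomials. Finally, call $f$ and $g$ \emph{related} if $f(x)-cg(y)$ is reducible in $\bar K[x,y]$ for some $c\in\bar K^\times$.

\begin{thm}\label{thm:main}
For each $n\geq4$ there are constants $N_0(n)$ and $p_0(n)$ with the following property. Suppose that $N\geq N_0(n)$, that $p=0$ or $p\geq p_0(n)$, and that $f,g\in K[x]$ are not isotrivial.
\begin{enumerate}
\item[(i)] $\End(J^{(f,N)})=\ZZ[\zeta_N]$ if and only if $f$ is not exceptional.
\item[(ii)] Let $f$ be non-exceptional, let $K$ be finitely generated, and let $\ell\neq p$ be a prime. The Zariski closure of the Galois image on $V_\ell(J^{(f,N)})$ contains the special unitary group defined by $\QQ(\zeta_N)$ and the polarization.
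\item[(iii)] Let $f$ and $g$ be non-exceptional. If $p=0$, then $J^{(f,N)}$ and $J^{(g,N)}$ are isogenous if and only if $f$ and $g$ are related. If $p>0$, they are isogenous if and only if some Frobenius twists $f^{(p^i)}$ and $g^{(p^j)}$ are related.
\end{enumerate}
\end{thm}

The constants do not depend on $f$, $g$ or $K$. Thus (ii) gives large monodromy on \emph{every} curve in the moduli space of non-exceptional polynomials over $\bar\FF_p$, whatever its degree or its generic Newton polygon. In positive characteristic the theorem decides the question for all $f$.

\begin{cor}\label{cor:p}
Let $N\geq N_0(n)$ and $p\geq p_0(n)$. Then $\End(J^{(f,N)})=\ZZ[\zeta_N]$ if and only if $f$ is neither isotrivial nor exceptional. This holds in particular if $n\geq5$ and $\Gal(f)$ is $\mathbf S_n$ or $\mathbf A_n$.
\end{cor}

\begin{rem}
A non-exceptional polynomial is indecomposable. In characteristic zero, related indecomposable polynomials are equivalent unless $n\in\{7,11,13,15,21,31\}$. This is due to Fried and Feit and uses the classification of finite simple groups; see \cite{CC}. For fixed $n$ the statement passes to all large characteristics. Outside these six degrees, and after enlarging $p_0(n)$, part (iii) is therefore a Torelli theorem: among the curves considered there, the isogeny class of $J^{(f,N)}$ determines $C_{f,N}$ up to Frobenius twist.
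\end{rem}

\begin{rem}
Some lower bound on $N$ is needed even when $\Gal(f)=\mathbf S_n$. Remark \ref{rem:example} shows that the theorem of Zarhin and Xue fails for $N=n(n-1)$. We do not estimate $N_0(n)$ or $p_0(n)$ from above. We also prove nothing about isotrivial polynomials in characteristic zero, and in particular nothing about polynomials over number fields.
\end{rem}

\begin{rem}
Hodge groups for prime power $N$ were studied by Xue and Zarhin \cite{XZ}, and hyperelliptic Jacobians in odd characteristic by Zarhin \cite{Z04}, in both cases under Galois hypotheses. The monodromy of the universal complex family is the Burau representation; see \cite{Ven}.

Section 3 uses two known ideas. The first, from Katz's book \cite{KCE}, is that a simple eigenvalue of local monodromy forces a convolution group on $\Gm$ to be large. The second, due to Lawrence and Sawin \cite{LS}, is that the convolution group normalizes the monodromy of a generic twist in a given family. In Section 4 we divide a crystalline class by a power of $p$ and compare it with the Hodge filtration, as Ogus \cite{Ogus} does for K3 surfaces. The uniformity comes from two further observations. The Gauss--Manin connections of all eigenspaces of $\delta$ belong to a single pencil. And the changes in the valuation of a Tate class must add up to zero along each Frobenius orbit of eigenspaces.
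\end{rem}

Section 2 treats exceptional polynomials, de Rham cohomology and the distribution of Hodge numbers. In Section 3 we show that all but boundedly many members of the pencil have no unexpected horizontal tensors in $\Fil^0$. In Section 4 we carry out the valuation argument and prove the main theorem.

\section{Preliminaries}
Put $r=n-1$, and let $\alpha_1,\dots,\alpha_n$ be the roots of $f$. Let $\V_f$ be the sheaf $f_*\bar\QQ_\ell/\bar\QQ_\ell$ on $\Gm$ over $\bar K$. It is semisimple and tame, it has no constant summand, and it is unramified at $0$. Counting monodromy orbits on a product of two fibres shows that
\begin{equation}\label{eq:factors}
\#\{\text{irreducible factors of }f(x)-g(y)\}=1+\dim\Hom(\V_f,\V_g).
\end{equation}
So $f$ is non-exceptional exactly when $\V_f$ is irreducible and is isomorphic to none of its translates $\V_{cf}$ with $c\neq1$.

\begin{lem}\label{lem:exc}
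If $f$ is exceptional, then $\End(J^{(f,N)})\neq\ZZ[\zeta_N]$. If $f$ and $g$ are non-exceptional and related, then $\Hom(J^{(f,N)},J^{(g,N)})\neq0$.
\end{lem}
\begin{proof}
A faithful character $\chi$ of $\langle\delta\rangle$ is nontrivial on the inertia groups above the roots and above $\infty$. Hence the $\chi$-part of $H^1(C_{f,N},\bar\QQ_\ell)$ is $H^1_c(\Gm,\V_f\otimes\mathcal L_\chi)$, where $\mathcal L_\chi$ is a Kummer sheaf. Each component of $f(x)=cg(x')$, together with $y=c^{1/N}y'$, defines a correspondence commuting with $\delta$. These correspondences span $\Hom(\V_f,\V_{cg})$, which proves the second assertion.

For the first, it suffices to find a linear combination of correspondences that is not scalar on the $\chi$-part. Every nonzero summand of $\V_f$ ramifies at some point of $\Gm$, since the affine line has no nontrivial tame covers. So it has negative Euler characteristic. If $\V_f$ is reducible, a projector onto a proper summand is therefore not scalar.

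Otherwise $\V_f$ is irreducible and $\V_f\cong\V_{cf}$ for some $c\neq1$. Multiplication by $c$ permutes the critical values, so $c$ has finite order $m>1$. The sheaf $\V_f\otimes\mathcal L_\chi$ descends along the $m$-th power map to a tame sheaf $\mathcal W$. Up to a scalar, the isomorphism acts as a deck transformation. Its eigenspaces are the spaces $H^1_c(\Gm,\mathcal W\otimes\mathcal L_\psi)$ with $\psi^m=1$, and these have equal dimension. So it is not scalar.
\end{proof}

\begin{lem}\label{lem:gal}
If $n\geq5$ and $\Gal(f)\supseteq\mathbf A_n$, then $f$ is not exceptional. If moreover $p>0$ or $K\supseteq\bar\QQ$, then $f$ is not isotrivial.
\end{lem}
\begin{proof}
The Galois group of $f(x)-t$ over $K(t)$ contains $\Gal(f)$. The group over $\bar K(t)$ is a transitive normal subgroup of it, so it contains $\mathbf A_n$. Hence $\V_f$ is irreducible.

Two transitive actions of $\mathbf A_n$ or $\mathbf S_n$ on $n$ points with the same character are isomorphic. So $\V_f\cong\V_{cf}$ with $c\neq1$ would give an affine map $\mu\neq\mathrm{id}$ with $f\circ\mu=cf$. The affine maps preserving the set of roots would then form a nontrivial cyclic subgroup of $\mathbf S_n$ normalized by $\mathbf A_n$. There is no such subgroup.

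Suppose that all ratios $(\alpha_i-\alpha_1)/(\alpha_2-\alpha_1)$ are algebraic over the prime field. The subgroup of $\Gal(f)$ fixing them acts on the roots by affine maps. Under the additional hypothesis it is normal with cyclic quotient. Then $\Gal(f)$ is solvable, a contradiction.
\end{proof}

\begin{rem}\label{rem:example}
The following example is modelled on Zariski's sextics $P^2+Q^3=0$. Let $n\geq5$, let $1<m<n$ be prime to $n$, and put
\[N=mn,\qquad f=x^n-t(1-x)^m\in k(t)[x],\]
with $k$ algebraically closed. The inertia generators of the cover $x^n/(1-x)^m$ are an $n$-cycle, a transposition and an element of type $(m,n-m)$. Since $\gcd(m,n)=1$, they generate $\mathbf S_n$. So $\Gal(f)=\mathbf S_n$, and $f$ is neither exceptional nor isotrivial.

Put $z=x^n/(t(1-x)^m)$, and choose $b$ with $m\mid b$ and $n\mid b+1$. Then $z^b(z-1)$ is $f$ times an $N$-th power in $\overline{k(t)}(x)$. Hence $C_{f,N}$ maps equivariantly onto the curve $w^N=z^b(z-1)$, whose new part has dimension $\varphi(N)/2$. Thus $J^{(f,N)}$ is not simple.
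\end{rem}

Now let $k$ be a field of characteristic $0$ or $>n$ with a derivation $\partial$, and let $f$ be monic with roots in $k$. Let $s\in k$ be a constant of $\partial$ outside $\{0,1/n,\dots,(n-1)/n\}$. Put
\[R_j=jx^{j-1}f-sx^jf',\qquad\text{so that}\qquad d(x^jf^{-s})=R_jf^{-s-1}dx.\]
Define $H_f(s)$ to be the space of symbols $Pf^{-s-1}dx$ with $\deg P\leq2n-2$, modulo $R_0,\dots,R_{n-1}$. With respect to the monomial basis, the two families
\begin{equation}\label{eq:bases}
\{1,x,\dots,x^{n-2},R_0,\dots,R_{n-1}\},\qquad
\{f,xf,\dots,x^{n-2}f,R_0,\dots,R_{n-1}\}
\end{equation}
have determinants $\pm\prod_{j=0}^{n-1}(j-ns)$ and $\pm s^n\mathrm{Res}(f,f')$. So $H_f(s)$ has the two bases $x^if^{-s-1}dx$ and $x^if^{-s}dx$, with $0\leq i<r$. For $0\leq j\leq r$, the \emph{filtration of type $j$} is
\[\Fil^0=H_f(s),\qquad\Fil^1=\langle x^if^{-s}dx:0\leq i<j\rangle,\qquad\Fil^2=0.\]
The space $H_f(s)$ is also spanned by the classes $\eta_i=f^{-s}dx/(x-\alpha_i)$, subject only to $\sum\eta_i=0$. We give it the connection
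\begin{equation}\label{eq:conn}
\nabla=\partial+s\Omega,\qquad
\Omega\eta_j=\sum_{i\neq j}\frac{\partial\alpha_i-\partial\alpha_j}{\alpha_i-\alpha_j}(\eta_i-\eta_j).
\end{equation}
Spaces built from $H_f(s)$ by tensor operations carry the induced connections and filtrations.

We represent $a\in\UN$ by an integer between $0$ and $N$, and put $n_a=[na/N]$.

\begin{lem}\label{lem:dR}
Suppose that $N$ is invertible in $k$, and that $s=a/N\in k$ lies outside $\{0,1/n,\dots,(n-1)/n\}$. The $\zeta_N^{-a}$-eigenspace of $H^1_{\mathrm{dR}}(C_{f,N}/k)$, with its Gauss--Manin connection and Hodge filtration, is $H_f(s)$ with the filtration of type $n_a$.
\end{lem}
\begin{proof}
Let $\mathcal K_m$ be the complex on $\mathbb P^1$ formed by the functions $hy^{-a}$ and the forms $Py^{-a}dx/f$. Here $h$ and $P$ are regular on $\mathbb A^1$ and have poles at $\infty$ of order at most $m$ and $m+n-1$ respectively. The eigenpart of the de Rham complex of $C_{f,N}$ is the subcomplex of $\mathcal K_{n_a}$ in which $h$ and $P$ vanish at the roots. In particular the regular differentials have the basis $x^idx/y^a$, $0\leq i<n_a$.

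On the quotient of $\mathcal K_{n_a}$ by this subcomplex, the differential is multiplication by $-s$. On $\mathcal K_m/\mathcal K_{m-1}$ it is multiplication by $m-ns$. So the eigenspace is computed by any of $\mathcal K_0,\dots,\mathcal K_{n-1}$, and the last of these gives $H_f(s)$.

The same argument applies to the universal polynomial over a localization of $\ZZ$, so the connection may be computed in characteristic zero. There $\partial\eta_j/\partial\alpha_i=s(\eta_i-\eta_j)/(\alpha_i-\alpha_j)$ for $i\neq j$, and $\sum_i\partial\eta_j/\partial\alpha_i$ is exact. This gives \eqref{eq:conn}.
\end{proof}

Call $a$ \emph{definite} if $n_a\in\{0,r\}$, that is, if $a/N$ lies in the arc $I=(-1/n,1/n)$ of $\RR/\ZZ$.

\begin{lem}\label{lem:num}
There is $c=c(n)>0$ such that the following holds for all large $N$. At least $c\varphi(N)$ elements $a\in\UN$ are not definite. For every $u\in\UN$ other than $\pm1$, there are at least $c\varphi(N)$ elements $a$ for which exactly one of $a$ and $ua$ is definite.
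\end{lem}
\begin{proof}
Write $e(x)=e^{2\pi ix}$. If $w$ has additive order $d$ in $\ZZ/N\ZZ$, the mean of $e(wa/N)$ over $a\in\UN$ is $\mu(d)/\varphi(d)$, where $\mu$ is the M\"obius function. So the points $a/N$ equidistribute as $N\to\infty$, and the first assertion follows.

Suppose that the second fails along a sequence of pairs $(N,u)$. We may assume that the uniform measures on the points $(a/N,ua/N)$ converge to a measure $\nu$ on $(\RR/\ZZ)^2$. Both marginals of $\nu$ are Haar measure, and $1_I(x)=1_I(y)$ for $\nu$-almost all $(x,y)$. Let $b_m$ be the Fourier coefficients of $1_I$, so that $b_m=\sin(2\pi m/n)/(\pi m)$ for $m\neq0$. Pairing with $e(x)$ in $L^2(\nu)$ gives
\[b_1=\sum_mb_m\lambda_m,\qquad\lambda_m=\int e(my-x)\,d\nu.\]
If $\lambda_m\neq0$, the additive order of $mu-1$ stays bounded. This is impossible for $m=0$, and it cannot happen for two different $m$. Since $|b_m|<b_1$ for $|m|\geq2$, we get $\lambda_m=1$ for $m=1$ or $m=-1$. But $\mu(d)/\varphi(d)\leq1/2$ for $d>1$. Hence $u=\pm1$ eventually, a contradiction.
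\end{proof}

\section{Twisted cohomology and the shift operator}
We say that $\partial$ \emph{moves} $f$ if the vector $(\partial\alpha_i)_i$ is not a linear combination of $(\alpha_i)_i$ and $(1,\dots,1)$. We write $\fsl(H)$ for the endomorphisms of $H$ of trace zero.

Until Proposition \ref{prop:unif}, the field $k$ is algebraically closed of characteristic zero, $s$ is an indeterminate with $\partial s=0$, and $f,g\in k[x]$ are monic and non-exceptional. Put $\bH_f=H_f(s)$, a vector space over $k(s)$. The usual reduction of poles identifies it with
\[k(s)[x,1/f]f^{-s}dx\big/d\big(k(s)[x,1/f]f^{-s}\big).\]
Under this identification $\nabla$ is differentiation by $\partial$, with $\partial x=0$. The \emph{shift}
\[\sigma\big(P(x,s)f^{-s}dx\big)=P(x,s-1)f^{1-s}dx\]
is a bijection of $\bH_f$. It is semilinear over $s\mapsto s-1$ and commutes with $\nabla$.

\begin{lem}\label{lem:mellin}
{\rm(i)} For every $m\geq1$, the only $\sigma^m$-stable $k(s)$-subspaces of $\bH_f$ are $0$ and $\bH_f$.\\
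{\rm(ii)} If a $k(s)$-linear isomorphism $\Theta:\bH_f\to\bH_g$ satisfies $\sigma\Theta=c\,\Theta\sigma$ with $c\in k^\times$, then $f$ and $g$ are related.
\end{lem}
\begin{proof}
The derivation plays no role, so we may take $k=\CC$ and regard $\V_f$ as a complex sheaf. We use the algebraic Mellin transform \cite{LoS}. The ring $\CC[s]\langle\sigma^{\pm m}\rangle$ is the ring of differential operators on $\Gm$, with coordinate $t=\sigma^m$ and $t\,d/dt=s/m$. As a module over it,
\[\CC[s][x,1/f]f^{-s}dx\big/d\big(\CC[s][x,1/f]f^{-s}\big)\]
is the direct image of the structure sheaf under the finite map $f^m:\{f\neq0\}\to\Gm$. Under the Riemann--Hilbert correspondence it becomes $[m]_*\CC\oplus[m]_*\V_f$, where $[m]$ is the $m$-th power map.

The first summand is a sum of Kummer sheaves, whose modules are $\CC[s]$-torsion. The second is the middle extension of an induced local system. That local system is irreducible by Mackey's criterion, because $f$ is not exceptional. So $\bH_f$ is the localization of a simple module $\mathbf M_f$. Every nonzero subspace of $\bH_f$ meets $\mathbf M_f$, and (i) follows.

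For (ii), take $m=1$. Replacing $\sigma$ by $c\sigma$ amounts to replacing $f$ by $cf$. The simple submodules $\Theta(\mathbf M_{cf})$ and $\mathbf M_g$ both span $\bH_g$ over $\CC(s)$. So they meet nontrivially, and hence are equal. Thus $\V_{cf}\cong\V_g$, and \eqref{eq:factors} applies.
\end{proof}

Let $\Lambda_f$ be the $k[s]$-span of the classes $x^if^{-s-1}dx$, $0\leq i<r$. By \eqref{eq:bases}, we have $\Lambda_f\subseteq\sigma\Lambda_f$ away from $s=0$, and in this basis
\begin{equation}\label{eq:det}
\det\sigma=\mathrm{const}\cdot s^n\Big/\prod_{j=0}^{n-1}(j-ns).
\end{equation}
Put $s_0=(n-1)/n$. The two lattices agree at every point of $s_0+\ZZ$ except $s_0$, where $\sigma\Lambda_f/\Lambda_f$ has length one. Let $\bar\Lambda_f$ be the fibre of $\Lambda_f$ at $s_0$. The image of $(s-s_0)\sigma\Lambda_f$ in it is a line $L$. Put
\[\nn_f=\Hom(\bar\Lambda_f/L,L)\subset\End(\bar\Lambda_f).\]

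\begin{lem}\label{lem:int}
Let $\theta:\End(\bH_f)\to\End(\bH_g)$ be $k(s)$-linear and commute with $\sigma$. Then $\theta$ has no pole on $s_0+\ZZ$ with respect to $\Lambda_f$ and $\Lambda_g$, and its value at $s_0$ maps $\nn_f$ into $\nn_g$.
\end{lem}
\begin{proof}
The map $\theta$ is regular at a point $b$ for the lattices $\Lambda$ if and only if it is regular at $b+1$ for the lattices $\sigma\Lambda$. It has only finitely many poles. Moving down from $s_0+j$ with $j$ large, we see that it is regular for $\Lambda$ at $s_0,s_0+1,\dots$. Moving up from $s_0-j$, we see that it is regular for $\Lambda$ at $s_0-1,s_0-2,\dots$, and regular for $\sigma\Lambda$ at $s_0$. Finally, $\nn$ is the image in $\End(\bar\Lambda)$ of $\End(\Lambda)\cap(s-s_0)\End(\sigma\Lambda)$, localized at $s_0$.
\end{proof}

\begin{lem}\label{lem:lie}
Let $\g\subseteq\End(\bH_f)$ be a $\sigma$-stable algebraic Lie algebra over $k(s)$. Then $\g$ either consists of scalars or contains $\fsl(\bH_f)$.
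\end{lem}
\begin{proof}
Let $A$ be the unital associative algebra generated by $\g$. Its radical is $\sigma$-stable, and $\sigma$ permutes its central idempotents. By Lemma \ref{lem:mellin}(i), $A$ is simple. Its center is a finite extension of $k(s)$ to which $s\mapsto s-1$ lifts. The branch locus of this extension in $\mathbb A^1$ is finite and invariant under the shift, hence empty. So $A$ is central simple, of degree $d$ say. Assume that $d>1$.

Since $\g$ is algebraic and acts semisimply, the trace form is nondegenerate on it. Apply Lemma \ref{lem:int} to the orthogonal projector onto $\g$. Its value at $s_0$ is the orthogonal projector onto a Lie algebra $\bar\g\subseteq\End(\bar\Lambda_f)$, and
\begin{equation}\label{eq:split}
\nn_f=(\nn_f\cap\bar\g)\oplus(\nn_f\cap\bar\g^\perp).
\end{equation}
For every $j\geq0$, the map $\sigma^j$ identifies $(\bar\Lambda_f,\bar\g)$ with the fibre of $(\Lambda_f,\g)$ at $s_0+j$. Taking $j$ large, we see that $\bar\g$ generates an algebra isomorphic to $M_d(k)$.

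In particular $\bar\g$ preserves no line. The space $\nn_f^\perp$ is the stabilizer of $L$, so \eqref{eq:split} gives $\nn_f\cap\bar\g\neq0$. Thus $\bar\g$ contains a nilpotent element of rank one. This forces $d=r$, so $\bar\g$ is irreducible. An irreducible semisimple Lie algebra normalized by a transvection is $\fsl_r$ or $\mathfrak{sp}_r$ \cite[Theorem 1.5]{ESDE}. Hence $[\bar\g,\bar\g]$ is one of these two.

In both cases $\bar\g L=\bar\Lambda_f$, so $\nn_f\cap\bar\g^\perp=0$ and $\nn_f\subseteq\bar\g$. But $\mathfrak{sp}_r$ meets $\nn_f$ in a line, whereas $\dim\nn_f=r-1\geq2$. So $[\bar\g,\bar\g]=\fsl_r$, and therefore $[\g,\g]=\fsl(\bH_f)$.
\end{proof}

\begin{lem}\label{lem:graph}
If some Lie algebra isomorphism $\theta:\fsl(\bH_f)\to\fsl(\bH_g)$ commutes with $\sigma$, then $f$ and $g$ are related.
\end{lem}
\begin{proof}
Extend $\theta$ by the identity on scalars. By Lemma \ref{lem:int}, applied to $\theta$ and $\theta^{-1}$, its value at $s_0$ is an isomorphism carrying $\nn_f$ onto $\nn_g$.

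An isomorphism between two copies of $\fsl_r$ is either a conjugation, or a conjugation composed with $X\mapsto-X^t$. The two kinds are distinguished by the sign in $\tr\theta(X)^3=\pm\tr X^3$, which is unchanged by specialization. The second kind would carry $\nn_f$ to a space of maps with a common kernel of codimension one. As $r\geq3$, the space $\nn_g$ is not of this form. So $\theta$ is conjugation by an isomorphism $\Theta:\bH_f\to\bH_g$, and $\sigma\Theta=\lambda\Theta\sigma$ for some $\lambda\in k(s)^\times$.

By \eqref{eq:det}, $\lambda^r$ is a constant times $h(s-1)/h(s)$, where $h=\det\Theta$. So the orders of $\lambda$ add up to zero on every coset of $\ZZ$ in $k$. Hence $\lambda$ itself is a constant times $h_1(s-1)/h_1(s)$ for some $h_1\in k(s)^\times$. Now apply Lemma \ref{lem:mellin}(ii) to $\Theta/h_1$.
\end{proof}

The next two propositions concern the spaces
\begin{equation}\label{eq:three}
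\fsl(H_f(s)),\qquad\End\big(\fsl(H_f(s))\big)/\text{scalars},\qquad
\Hom\big(\fsl(H_f(s)),\fsl(H_g(s))\big),
\end{equation}
where the third is included only if $f$ and $g$ are unrelated. We call $s$ \emph{good} if, for the filtrations of each type $j$ with $0<j<r$, none of these spaces has a nonzero $\nabla$-stable subspace contained in $\Fil^0$.

\begin{prop}\label{prop:gen}
If $\partial$ moves $f$ and $g$, then the indeterminate $s$ is good.
\end{prop}
\begin{proof}
We first show that $\Omega$ has two distinct eigenvalues. Let $\xi$ be a root of $f'$. Since $\sum_i1/(\xi-\alpha_i)=0$, formula \eqref{eq:conn} shows that $\sum_i\eta_i/(\xi-\alpha_i)$ is an eigenvector, with eigenvalue
\[\sum_i\frac{\partial\alpha_i}{\xi-\alpha_i}=-\frac{\partial(f(\xi))}{f(\xi)}.\]
Suppose that all these eigenvalues equal $\gamma$. Write $f=f(\xi)+(x-\xi)^eh$ with $h(\xi)\neq0$, and let $\partial$ act on the coefficients of polynomials. Then $\partial f+\gamma f=(\partial+\gamma)((x-\xi)^eh)$ is divisible by $(x-\xi)^{e-1}$. This holds for every $\xi$, so $\partial f+\gamma f=(ax+b)f'$ for some $a,b\in k$. Evaluation at $\alpha_i$ gives $\partial\alpha_i=-a\alpha_i-b$, contrary to the hypothesis.

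Next, $\End(\bH_f)$ has no horizontal basis over the algebraic closure of $k(s)$. To see this, split $\Omega$ into two blocks $\Omega_1,\Omega_2$ with disjoint spectra. The operator $X\mapsto\Omega_1X-X\Omega_2$ is invertible. So one can solve recursively for a change of basis $1+P_1/s+P_2/s^2+\cdots$ that makes $\partial+s\Omega$ block diagonal. Consider a horizontal section of an off-diagonal block of $\End(\bH_f)$, with entries Puiseux series in $1/s$. Its leading coefficient is killed by the operator above, so the section is zero.

Let $G$ be the subgroup of $\mathrm{GL}(\bH_f)\times\mathrm{GL}(\bH_g)$ that preserves all $\nabla$-stable subspaces in all direct sums of tensor spaces on $\bH_f\oplus\bH_g$. This is Katz's intrinsic Galois group \cite{K82}. After extension of scalars it contains a copy of the differential Galois group. Its Lie algebra $\g$ is $\sigma$-stable, because $\sigma$ permutes the $\nabla$-stable subspaces.

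By the previous paragraph, the image of $\g$ in $\End(\bH_f)$ does not consist of scalars. By Lemma \ref{lem:lie} it contains $\fsl(\bH_f)$, and the same holds for $g$. If $f$ and $g$ are unrelated, Goursat's lemma and Lemma \ref{lem:graph} give $[\g,\g]=\fsl(\bH_f)\times\fsl(\bH_g)$.

Thus a nonzero $\nabla$-stable subspace of a space in \eqref{eq:three} is a nontrivial representation of $\fsl_r$, or of $\fsl_r\times\fsl_r$. The filtration is defined by an element of this Lie algebra that is nonzero in each factor. Its eigenvalues on the subspace have sum zero and are not all zero. So one of them is negative, and the subspace is not contained in $\Fil^0$.
\end{proof}

\begin{prop}\label{prop:unif}
There are constants $p_1(n)$ and $B(n)$ with the following property. Let $(k,\partial)$ be a differential field of characteristic $p\geq p_1(n)$. Let $f$ and $g$ be monic and non-exceptional, with roots in $k$, and suppose that $\partial$ moves both. Then all but at most $B(n)$ elements $s\in\FF_p$ are good for both $(f,g)$ and $(g,f)$.
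\end{prop}
\begin{proof}
We count $0,1/n,\dots,(n-1)/n$ among the excluded values. Fix a type $j$ and one of the spaces $M$ in \eqref{eq:three}. Let $\lambda$ run through a basis of the annihilator of $\Fil^0M$. In any characteristic, the largest $\nabla$-stable subspace of $\Fil^0M$ is the common kernel of the functionals $\nabla^i\lambda$ with $0\leq i<\dim M$.

Write these functionals in terms of the bases $x^if^{-s}dx$ and $x^ig^{-s}dx$, and clear denominators using \eqref{eq:bases}. We obtain a matrix whose entries are universal polynomials over $\ZZ$ in $s$, the roots and their derivatives. Its formation commutes with specializing $s$ to a constant. Its maximal minors have degree in $s$ bounded in terms of $n$. So it suffices to show that, for large $p$, one of them is a nonzero polynomial in $s$.

Suppose that there are counterexamples for infinitely many $p$. Their ultraproduct is a differential field of characteristic zero, with polynomials $f,g$ moved by $\partial$, for which all the minors vanish. Being exceptional and being related are constructible conditions over $\ZZ$ on the coefficients. So these conditions and their negations pass to the ultraproduct. After extending $\partial$ to an algebraic closure, we contradict Proposition \ref{prop:gen}.
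\end{proof}

\section{The endomorphism algebra of $J^{(f,N)}$}
Let $K$ be a finitely generated extension of $\bar\FF_p$, and let $f,g$ be monic with roots in $K$. Choose a small smooth affine model of $K$, a $p$-adically complete smooth lift $R$ of its coordinate ring over $W(\bar\FF_p)$, and a Frobenius lift $\phi$ on $R$. The first crystalline cohomology of $C_{f,N}$ is an $R$-module with a connection and a horizontal $\phi$-linear Frobenius $F$. Let $D_a(f)$ be its $\zeta_N^{-a}$-eigenspace, for $a\in\UN$. We may assume that it is free. Then $F$ maps $D_a(f)$ to $D_{pa}(f)$.

Choose a grading $D_a(f)=D^0\oplus D^1$ in which $D^1$ lifts the Hodge filtration. By the relation between Frobenius and the Hodge filtration \cite{Maz}, $F$ induces an isomorphism
\begin{equation}\label{eq:mazur}
\phi^*(D^0\oplus p^{-1}D^1)\xrightarrow{\ \sim\ }D_{pa}(f).
\end{equation}
We consider three families of modules indexed by $a$:
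\begin{enumerate}
\item[(A)] $M_a=\End(\fsl(D_a(f)))/\text{scalars}$;
\item[(B)] $M_a=\Hom(\fsl(D_a(f)),\fsl(D_a(g)))$, with $f$ and $g$ unrelated;
\item[(C)] $M_a=\Hom(\fsl(D_a(f)),\fsl(D_{ua}(g)))$, with $u\neq\pm1$.
\end{enumerate}
In (C) we allow $f=g$. In (A) and (B) we put $u=1$. In each case $F$ maps $M_a[1/p]$ to $M_{pa}[1/p]$. A \emph{Tate class} is a horizontal element of $M_a[1/p]$ fixed by some power of $F$.

\begin{prop}\label{prop:tate}
There are constants $N_0(n)$ and $p_0(n)$ with the following property. Suppose that $N\geq N_0(n)$ and $p\geq p_0(n)$, that $f$ and $g$ are non-exceptional, and that some derivation of $K$ moves both. Then in each of the cases {\rm(A)}, {\rm(B)} and {\rm(C)} there is an $a$ for which $M_a[1/p]$ has no nonzero Tate class.
\end{prop}
\begin{proof}
For $0\neq x\in M_a[1/p]$, let $v(x)$ be the largest integer with $x\in p^{v(x)}M_a$. Let $\bar x\in M_a\otimes K$ be the reduction of $p^{-v(x)}x$, and put
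\[\Delta(x)=v(Fx)-v(x).\]
The module $M_a$ is graded in degrees $-2,\dots,2$. If $x_i$ are the components of $x$, then \eqref{eq:mazur} gives $v(Fx)=\min_i(v(x_i)+i)$. Therefore
\begin{equation}\label{eq:drop}
\Delta(x)\leq2,\qquad\text{and}\qquad\bar x\notin\Fil^i\ \Longrightarrow\ \Delta(x)\leq i-1.
\end{equation}

Call $a$ \emph{regular} if the residues $s\in\FF_p$ attached to $a$ and $ua$ are both good, in the sense of Proposition \ref{prop:unif}. Let $a$ be regular and let $x$ be horizontal. Then $\bar x$ is horizontal and nonzero, and Lemma \ref{lem:dR} describes the space in which it lies. We bound $\Delta(x)$ in each case.

If $a$ and $ua$ are both definite, then $M_a$ has degree $0$, so $\Delta(x)=0$.

In cases (A) and (B), if $a$ is not definite, goodness gives $\bar x\notin\Fil^0$. So $\Delta(x)\leq-1$.

In case (C), the kernel and the image of $\bar x$ are $\nabla$-stable. If $a$ is not definite, no proper $\nabla$-stable subspace of the source contains $\Fil^1$. Indeed, its orthogonal complement for the trace form would be a nonzero stable subspace of $\Fil^0$. So $\bar x$ does not vanish on $\Fil^1$. Three possibilities remain.
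\begin{itemize}
\item Neither $a$ nor $ua$ is definite. The target has $\Fil^2=0$, so $\bar x\notin\Fil^1$ and $\Delta(x)\leq0$.
\item Only $ua$ is definite. The target has $\Fil^1=0$, so $\bar x\notin\Fil^0$ and $\Delta(x)\leq-1$.
\item Only $a$ is definite. The source equals its $\Fil^0$, while the image of $\bar x$ cannot lie in $\Fil^0$. Again $\bar x\notin\Fil^0$ and $\Delta(x)\leq-1$.
\end{itemize}

Let $\epsilon(a)\in\{-1,0\}$ be the bound just found, and put $\epsilon(a)=2$ if $a$ is not regular. Then $\Delta(x)\leq\epsilon(a)$ for every nonzero horizontal $x\in M_a[1/p]$.

Let $\omega(N)$ be the number of primes dividing $N$. By inclusion and exclusion, a residue class modulo $p$ contains at most $\varphi(N)/p+2^{\omega(N)}$ of the integers $a$. So at most $2B(n)(\varphi(N)/p+2^{\omega(N)})$ of them are not regular. Lemma \ref{lem:num} now gives
\[\sum_a\epsilon(a)\leq-c\varphi(N)+6B(n)\Big(\frac{\varphi(N)}{p}+2^{\omega(N)}\Big).\]
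This is negative once $N$ and $p$ are large in terms of $n$. Hence the sum of $\epsilon$ over some orbit $\{a,pa,p^2a,\dots\}$ is negative. For such an $a$, a nonzero horizontal $x\in M_a[1/p]$ with $F^dx=x$ would give
\[0=\sum_{i=0}^{d-1}\Delta(F^ix)\leq\sum_{i=0}^{d-1}\epsilon(p^ia)<0.\qedhere\]
\end{proof}

After passing to an equivalent polynomial, we may assume that $f$ is monic with $\alpha_1=0$ and $\alpha_2=1$. Such polynomials, with ordered roots, are the points of an open subscheme $S$ of $\mathbb A^{n-2}$ over $\ZZ[\zeta_N,1/N]$, and $J^{(f,N)}$ forms an abelian scheme over $S$. A derivation moves $f$ exactly when it is nonzero on some $\alpha_i$.

\begin{prop}\label{prop:curve}
Let $N\geq N_0(n)$ and $p\geq p_0(n)$. Let $T$ be a smooth, geometrically connected curve over a finite field $\FF_q$ of characteristic $p$, embedded in $S_{\FF_q}$, whose generic point is non-exceptional. Then the Zariski closure of the image of $\pi_1(T)$ on $V_\ell(J^{(f,N)})$ contains the special unitary group.
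\end{prop}
\begin{proof}
Shrink $T$ so that it is affine, and pass to a finite \'etale cover over which the Zariski closure $G$ is connected. Some derivation of the function field still moves $f$. The group $G$ is reductive by Zarhin's semisimplicity theorem \cite{Z75}. Let $V_a$ be the eigenspaces of $\delta$ on $H^1(C_{f,N},\bar\QQ_\ell)$. Form lisse sheaves $\mathcal M_a$ from them as in (A) and (C), with $g=f$. We claim that $\mathcal M_a$ has no nonzero $G$-invariants.

The sheaf $\mathcal M_a$ is pure of weight zero. By the trace formula, Deligne's weight bound and duality, it has a nonzero invariant if and only if $L(T,\mathcal M_a^\vee,t)$ has a pole at $t=1/q$. The coefficients of these $L$-functions lie in $\QQ(\zeta_N)$, and $\Gal(\QQ(\zeta_N)/\QQ)$ permutes the functions transitively as $a$ varies. So a pole for one $a$ gives a pole for every $a$.

An endomorphism of an abelian variety over a finite field has the same characteristic polynomial in $\ell$-adic and in crystalline cohomology. So the isocrystal $M_a[1/p]^\vee$, with its $q$-power Frobenius, has the same $L$-function. It is overconvergent by \cite{Et}. The trace formula, the weight bound and duality also hold in rigid cohomology \cite{Ked}. A pole at $1/q$ would therefore give a nonzero Tate class in $M_a[1/p]$ for every $a$. This contradicts Proposition \ref{prop:tate}, and the claim follows.

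By case (A), the $G$-module $\fsl(V_a)$ is irreducible. The image of $\mathrm{Lie}(G)$ in $\End(V_a)/\text{scalars}=\fsl(V_a)$ is a submodule. It is nonzero because $G$ is connected and acts nontrivially, so it is everything. By case (C), $\fsl(V_a)$ and $\fsl(V_b)$ are non-isomorphic $G$-modules for $b\neq\pm a$. So they come from different simple factors of $\mathrm{Lie}(G)$. The polarization identifies $V_{-a}$ with $V_a^\vee$ up to a twist. Hence the derived group of $G$ is $\prod_{a\bmod\pm1}\mathrm{SL}(V_a)$, which is the special unitary group over $\bar\QQ_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may take $K$ finitely generated. After a finite extension, we may assume that $f,g\in S(K)$.

(ii) Let $Z$ be the closure in $S$ of the point $f$. Choose a dense normal open subset $Z^\circ\subseteq Z$ all of whose points are non-exceptional. Since $f$ is not isotrivial, $Z^\circ$ contains a curve $T$ over a finite field of characteristic at least $p_0(n)$. The Galois image is an open subgroup of the image of $\pi_1(Z^\circ)$, and the latter contains the image of $\pi_1(T)$. Now apply Proposition \ref{prop:curve}.

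(i) One direction is Lemma \ref{lem:exc}. Suppose that $f$ is not exceptional. By (ii), every endomorphism commutes with the special unitary group. Since $r\geq3$, the $V_a$ are pairwise non-isomorphic irreducible representations of this group. So $\End(J^{(f,N)})$ has rank at most $\varphi(N)$. It contains the maximal order $\ZZ[\zeta_N]$, and hence equals it.

(iii) Frobenius twists are isogenous, and both abelian varieties are simple by (i). So the condition is sufficient by Lemma \ref{lem:exc}.

Conversely, suppose that there is an isogeny, and first let $p>0$. Replace $K$ by $K\bar\FF_p$. Since $\bigcap_iK^{p^i}=\bar\FF_p$, we may undo Frobenius twists and assume that neither $f$ nor $g$ has all its roots in $K^p$. The derivations of $K$ that fail to move $f$ then form a proper subspace, and likewise for $g$. So some derivation moves both. This remains true over a finite separable extension over which the isogeny is defined.

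By (i), the isogeny is semilinear for an automorphism of $\QQ(\zeta_N)$. So there is $u\in\UN$ such that the isogeny gives a nonzero Tate class in
\[\Hom\big(\fsl(D_a(f)),\fsl(D_{ua}(g))\big)[1/p]\]
for every $a$. Case (C) of Proposition \ref{prop:tate} gives $u=\pm1$. The polarization identifies the $F$-isocrystals $\fsl(D_{-a}(g))[1/p]$ and $\fsl(D_a(g))[1/p]$. So we obtain such classes with $u=1$, and case (B) shows that $f$ and $g$ are related.

Finally let $p=0$, and suppose that $f$ and $g$ are unrelated. Spread out $f$, $g$ and the isogeny over an integral scheme, smooth over $\ZZ$, with function field $K$. On a dense open subset the two polynomials are non-exceptional and unrelated, and each has a root with nonvanishing differential. Pass to a generic point of the fibre at a large prime. No Frobenius twist needs to be undone there, so the previous argument shows that the reductions are related. This is a contradiction.
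\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:p}]
If $f$ is isotrivial, then $J^{(f,N)}$ is defined over $\bar\FF_p$. By Tate's theorem, its endomorphism ring then has rank at least $(n-1)\varphi(N)$. The rest follows from Theorem \ref{thm:main}(i) and Lemma \ref{lem:gal}.
\end{proof}

\end{document}
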